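\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremKZ}{Theorem (\cite{KZ10})}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{propbig}{Proposition~\ref{prop:big}}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Pro-$p$ limit groups are fully residually free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kochloukova and Zalesskii defined pro-$p$ limit groups as the finitely generated subgroups of the groups built from a free pro-$p$ group by repeatedly extending centralizers. The same construction with abstract groups gives exactly the finitely generated fully residually free groups, and they asked whether their pro-$p$ groups are residually free pro-$p$, or at least residually torsion-free nilpotent. We answer both questions by proving that, for every prime $p$, every pro-$p$ limit group is fully residually free pro-$p$. The main step is a pro-$p$ version of Baumslag's big powers lemma. In place of normal forms, which are not available, we use relative Alexander modules with coefficients modulo $p$. Harvey and Tweedy used the torsion-freeness of relative Alexander modules to rule out free quotients; here an asymptotic form of torsion-freeness is used to show that there are enough of them.
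\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a free group and let $c\in H$ generate its own centralizer. Adjoin a letter $s$ that commutes with $c$. G. Baumslag \cite{Ba62} showed that the resulting group is residually free, because each non-trivial element survives the substitution $s\mapsto c^n$ when $n$ is large. This is known as the big powers lemma. The construction can be iterated, and the finitely generated subgroups of the groups so obtained are precisely the finitely generated fully residually free groups, by work of R. Lyndon \cite{Ly60} and of O. Kharlampovich and A. Myasnikov \cite{KM98}. They are now called limit groups.

D. Kochloukova and P. Zalesskii \cite{KZ11} took this construction as the definition of a limit group in the category of pro-$p$ groups. From here on $p$ is any prime, subgroups are closed, homomorphisms are continuous, and $\amalg$ denotes the free (amalgamated) pro-$p$ product.

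\begin{definition}
Let $F$ be a non-trivial free pro-$p$ group of finite rank. A \textbf{tower} over $F$ is the last term of a sequence
\[
F=H_0\leq H_1\leq\dots\leq H_r,\qquad H_i=H_{i-1}\amalg_{C_i}(C_i\times B_i),
\]
where $C_i$ is a procyclic subgroup of $H_{i-1}$ equal to its own centralizer and $B_i$ is a free abelian pro-$p$ group of finite rank. A \textbf{pro-$p$ limit group} is a finitely generated subgroup of a tower. A pro-$p$ group $G$ is \textbf{fully residually free} if for every finite subset of $G\smallsetminus\{1\}$ there is a homomorphism from $G$ to a free pro-$p$ group that kills no element of the subset.
\end{definition}

Pro-$p$ limit groups resemble abstract limit groups in many ways. For instance, they have finite cohomological dimension and non-positive Euler characteristic, and their $2$-generated subgroups are free or abelian \cite{KZ11}; see also \cite{SnZ14}. It has not been known whether they have the property that characterizes abstract limit groups. In \cite[Section 9]{KZ11}, Kochloukova and Zalesskii ask whether every pro-$p$ limit group is residually free pro-$p$, and whether it is residually torsion-free nilpotent. In a companion paper they found sufficient conditions for full residual freeness, with the following consequence.

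\begin{theoremKZ}
The pro-$p$ completion of the fundamental group of a closed orientable surface of even genus is fully residually free.
\end{theoremKZ}

More recently, H. Souza and Zalesskii \cite{SoZ26} gave new examples and non-examples of pro-$p$ limit groups among Demushkin groups. A different source of fully residually free pro-$p$ groups is described in \cite{CKR16}. We settle the two questions in general, in the stronger form that holds for abstract groups.

\begin{mainthm}
Let $G$ be a tower over $F$. For every finite subset of $G\smallsetminus\{1\}$ there is a retraction $G\to F$ that kills no element of the subset. In particular, every pro-$p$ limit group is fully residually free.
\end{mainthm}

It follows that pro-$p$ limit groups are residually torsion-free nilpotent, that the non-abelian ones map onto non-abelian free pro-$p$ groups, and that the double of a free pro-$p$ group of finite rank along any maximal procyclic subgroup is fully residually free (Corollary~\ref{cor:main}). The theorem is proved by induction, and the inductive step is a big powers lemma.

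\begin{propbig}
Let $H$ be a fully residually free tower, and let $C=\langle c\rangle\leq H$ be equal to its own centralizer. For a power $Q$ of $p$, let
\[
r_Q\colon H\amalg_C(C\times\langle s\rangle)\to H,\qquad \langle s\rangle\cong\Zp,
\]
be the retraction with $r_Q(s)=c^Q$. If $g\neq1$, then $r_Q(g)\neq1$ for all sufficiently large $Q$.
\end{propbig}

\begin{remark}
Baumslag's proof estimates cancellation in a word, and a typical element of a pro-$p$ amalgam is not a word of finite length. Nor can one simply pass to Lie algebras, where the statement is false. Commuting elements of a free Lie algebra over a field are linearly dependent, so every homomorphism from the Lie algebra $\langle c,s,x\mid [c,s]\rangle$ to a free one kills the non-zero element $[[c,x],[s,x]]$.
\end{remark}

Part of our approach parallels the method by which S. Harvey and E. Tweedy \cite{HT17} bound the co-rank of a homology handlebody. They consider the first homology of an abelian cover relative to the preimage of a base point. A free quotient of rank $n$ splits off a free summand of rank $n$ from this module. If the module has rank $n$, the complement is torsion, and so it vanishes when the module is torsion-free. They then reach a contradiction by reducing the coefficients modulo a prime and finding that the module is not free.

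Torsion plays a related role here, in the opposite direction. Extending a centralizer changes the homology of suitable covers only by torsion, and we use a cohomological form of this fact (Lemma~\ref{lem:torsion}). We work relative to the curve $c$ rather than a base point, and show that the free summands of the resulting relative modules modulo $p$, taken over all covers in a suitable family, lose no information (Proposition~\ref{prop:free}). From these summands we build triangular representations over rings of power series. In characteristic $p$, raising $c$ to a large power of $p$ applies a high iterate of the Frobenius map to its eigenvalues, which then behave like new independent variables. This takes the place of the cancellation estimate.

Rank and torsion-freeness of modules were also used by A. Jaikin-Zapirain \cite{JZ24} to embed \emph{abstract} extensions of centralizers into free pro-$p$ groups. The construction of triangular representations one diagonal at a time is the familiar one from the theory of Massey products \cite{Dw75}.

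The hypothesis that $H$ is a tower enters the proof of Proposition~\ref{prop:big} only through Lemma~\ref{lem:torsion}. We do not know whether it can be dropped.

\begin{question}
Does Proposition~\ref{prop:big} hold for every finitely generated, fully residually free pro-$p$ group $H$?
\end{question}

\section{Main Theorem}

We first deduce the theorem from two results proved below. Lemma~\ref{lem:product} reduces the problem to adjoining a single commuting letter, and Proposition~\ref{prop:big} treats that case.

For a profinite space $X$ and a free abelian pro-$p$ group $B$ of finite rank, let $B^{(X)}$ be the inverse limit, over the finite quotients $\bar X$ of $X$, of the free pro-$p$ products of copies of $B$ indexed by $\bar X$. When $B=\Zp$, this is the free pro-$p$ group $F(X)$ on the space $X$, and we write $s_x$ for the generator corresponding to $x\in X$. If $C\leq H$ and $X=H/C$, then $H$ acts on $B^{(X)}$ by permuting the factors, and
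\begin{equation}\label{eq:split}
H\amalg_C(C\times B)\cong B^{(X)}\rtimes H.
\end{equation}
Here the factor indexed by $hC$ corresponds to $hBh^{-1}$. The universal properties of the two sides give mutually inverse homomorphisms.

\begin{theorem}\label{thm:main}
Let $G$ be a tower over $F$. For every finite subset of $G\smallsetminus\{1\}$ there is a retraction $G\to F$ that kills no element of the subset. In particular, every pro-$p$ limit group is fully residually free.
\end{theorem}

\begin{proof}
We use induction on the length of the tower, the case $G=F$ being trivial. Let $G=H\amalg_C(C\times B)$, where $B\neq1$ and the theorem holds for the tower $H$. Let $\Sigma\subset G\smallsetminus\{1\}$ be finite.

A homomorphism $\beta\colon B\to\Zp$ induces a homomorphism
\[
G=B^{(X)}\rtimes H\to F(X)\rtimes H=H\amalg_C(C\times\Zp)
\]
which is the identity on $H$ and has kernel contained in $B^{(X)}$. By Lemma~\ref{lem:product}(ii), we can choose $\beta$ so that no element of $\Sigma$ is killed. By Proposition~\ref{prop:big}, this remains true after composing with $r_Q$ for $Q$ large. We now have a retraction $G\to H$ that sends $\Sigma$ into $H\smallsetminus\{1\}$, and we compose it with a retraction $H\to F$ supplied by the inductive hypothesis. The last assertion follows by restriction to subgroups.
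\end{proof}

\begin{corollary}\label{cor:main}
Let $G$ be a pro-$p$ limit group.
\begin{enumerate}[(i)]
\item $G$ is residually torsion-free nilpotent.
\item If $G$ is not abelian, it maps onto a non-abelian free pro-$p$ group.
\item Every finitely generated abelian subgroup of $G$ is a retract of an open subgroup.
\end{enumerate}
Moreover, if $H$ is a tower and $C\leq H$ is procyclic and equal to its own centralizer, then $H\amalg_CH$ is fully residually free.
\end{corollary}

\begin{proof}
Free pro-$p$ groups are residually torsion-free nilpotent and their subgroups are free. This gives (i) and (ii).

For (iii), let $A\cong\Zp^n$ be the subgroup. Choose homomorphisms $\phi_1,\dots,\phi_n\colon G\to F$ successively, each non-trivial on the intersection of $A$ with the kernels of the preceding ones. Then $A$ embeds as an open subgroup of $\prod\phi_i(A)\cong\Zp^n$. By Lemma~\ref{lem:free}(i), each $\phi_i(A)$ is a retract of an open subgroup of $F$. The embedding therefore extends to a homomorphism from an open subgroup of $G$ to $\prod\phi_i(A)$. The preimage of the copy of $A$ is open and retracts onto $A$.

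For the last assertion, map the two factors of $H\amalg_CH$ to the subgroups $H$ and $sHs^{-1}$ of the tower $H\amalg_C(C\times\langle s\rangle)$. This tower maps to $P\rtimes\mathbb Z/p$, where $P$ is the amalgam of $p$ copies of $H$ over $C$ and $s$ permutes the copies cyclically. The composite $H\amalg_CH\to P$ has a left inverse, so $H\amalg_CH$ embeds in the tower.
\end{proof}

\subsection{Preliminary notions and lemmas}

Put $k=\mathbb F_p$. By a \emph{power series ring} we mean a ring of formal power series over $k$ in finitely many commuting variables. For a profinite space $X$, let $\mathcal C(X)$ be the algebra of continuous functions $X\to k$. A unital subalgebra that separates points is all of $\mathcal C(X)$, since it contains the indicator functions of the level sets of its members, and hence those of all clopen sets.

The dual of $\mathcal C(X)$ is $k[[X]]$, and we call its elements \emph{measures}. A continuous map $z$ from $X$ to a power series ring has one \emph{coefficient} in $\mathcal C(X)$ for each monomial, and $\int z\,d\mu$ is defined coefficient by coefficient. The same applies to vectors and matrices of power series. Integration commutes with continuous $k$-linear maps.

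We refer to \cite{RZ10} for background on pro-$p$ groups. The Magnus isomorphisms for the finite quotients of $X$ give an isomorphism of algebras
\begin{equation}\label{eq:magnus}
k[[F(X)]]\cong\prod_{n\geq0}k[[X^n]],\qquad s_x\mapsto 1+x,
\end{equation}
where the product on the right is concatenation. The first lemma is standard.

\begin{lemma}\label{lem:free}
Let $F$ be a free pro-$p$ group of finite rank.
\begin{enumerate}[(i)]
\item A basis of a finitely generated subgroup of $F$ is part of a basis of an open subgroup.
\item Let $1\neq d\in F$. If $W$ is a sufficiently small open normal subgroup of $F$ and $e=[F:W]$, then every $F$-conjugate of $d^e$ has non-trivial image in $W^{\ab}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subgroup $L$, the space $H_1(L;k)$ is the inverse limit of the spaces $H_1(W_1;k)$ over the open subgroups $W_1\geq L$. If it is finite, it injects into one of them, which proves (i). For (ii), let $d$ be a basis element of an open subgroup $W_1$, and let $W\leq W_1$. Then $d^e$ is non-trivial in $W_1^{\ab}$, hence in $W^{\ab}$, and conjugation acts on $W^{\ab}$ by automorphisms.
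\end{proof}

The next lemma expresses the independence of the variables from their high powers.

\begin{lemma}\label{lem:frob}
Let $0\neq\Phi\in k[[T_1,\dots,T_m,S_1,\dots,S_n]]$, where $n\leq m$. For all sufficiently large $q$, the substitution $S_i\mapsto T_i^q$ takes $\Phi$ to a non-zero series.
\end{lemma}

\begin{proof}
Write $\Phi=\sum_\nu\varphi_\nu(T)S^\nu$. Let $a$ be the least value of $|\nu|$ with $\varphi_\nu\neq0$. Let $d$ be the least degree of a monomial occurring in some $\varphi_\nu$ with $|\nu|=a$, and let $\varphi_{\nu,d}$ be the part of $\varphi_\nu$ of degree $d$. If $q>d$, then the part of degree $qa+d$ of the substituted series is $\sum_{|\nu|=a}\varphi_{\nu,d}(T)T^{q\nu}$. All exponents in $\varphi_{\nu,d}$ are less than $q$, so different summands have no monomial in common. Hence the sum is not zero.
\end{proof}

\begin{lemma}\label{lem:product}
Let $X$ be a profinite space.
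\begin{enumerate}[(i)]
\item If $a\colon X\to\Zp\smallsetminus\{0\}$ is locally constant, then the endomorphism $s_x\mapsto s_x^{a(x)}$ of $F(X)$ is injective.
\item Let $B\cong\Zp^r$ with $r\geq1$. Given finitely many non-trivial elements of $B^{(X)}$, there is a homomorphism $\beta\colon B\to\Zp$ such that the induced map $B^{(X)}\to F(X)$ kills none of them.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we may pass to a finite quotient of $X$ in which the elements under consideration survive, and through which $a$ factors. So let $X$ be finite, and let $I$ be the augmentation ideal of $k[[B]]$. The algebra $k[[B^{(X)}]]$ is the completed free product of copies of $k[[B]]$, since both have the same homomorphisms to finite local $k$-algebras with residue field $k$. Thus
\[
k[[B^{(X)}]]=k\times\prod_{n\geq1}\ \prod_{x_1\neq x_2\neq\dots\neq x_n}I^{\widehat\otimes n},
\qquad I^{\widehat\otimes n}\subset k[[B^n]],
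\]
where only consecutive indices are required to differ. The maps in (i) and (ii) act on each factor separately.

In (i), the map on a factor is induced by an injective endomorphism of $\Zp^n$, so it is injective.

For (ii), it suffices to lower the rank by one when $r\geq2$. Let $b_1,\dots,b_r$ be a basis of $B$. For a power $q$ of $p$, consider the map $B\to\Zp^{r-1}$ that fixes $b_1,\dots,b_{r-1}$ and sends $b_r$ to $b_1^q$. Write $k[[B^n]]=k[[T_{ij}]]$, where $T_{ij}$ is $b_j-1$ in the $i$th copy of $B$. The induced map is the substitution $T_{ir}\mapsto T_{i1}^q$ for $1\leq i\leq n$. By Lemma~\ref{lem:frob}, a given non-zero element survives for all large $q$. Apply this to a non-zero component of $g-1$ for each of the given elements $g$.
\end{proof}

\subsection{The relative Alexander module is torsion-free in the limit}\label{sec:module}

For the rest of the paper, $H=H_r$ is a fully residually free tower and $C=\langle c\rangle\leq H$ is equal to its own centralizer. Put $X=H/C$, and for $x=hC$ put $c_x=hch^{-1}$. Let $D\subset H\smallsetminus\{1\}$ consist of $c$ and of one generator of each of the groups $C_1,\dots,C_r$ used to build $H$. The letter $V$ will denote an open normal subgroup of $H$, and $e$ its index. All cochains are continuous.

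Let $R$ be a power series ring and $\psi\colon V\to R^\times$ a character. We write $R_\psi$ for the corresponding module, and put
\[
\delta(\psi)=\prod_{d\in D}\ \prod_{h\in H/V}\bigl(1-\psi(hd^eh^{-1})\bigr)\in R.
\]
We call $\psi$ \emph{generic} if $\delta(\psi)\neq0$. The values of $\psi$ lie in the torsion-free group of series with constant term $1$. It follows that a generic character stays generic when $V$ is made smaller. A non-empty product of generic characters in disjoint sets of variables is also generic, as one sees by setting all but one of the sets of variables equal to zero.

A \emph{triangular module} is a free $R$-module $Y$ of finite rank with a continuous $R$-linear action of $V$ that is triangular in some basis. We write $\delta(Y)$ for the product of the elements $\delta(\psi)$ over its diagonal characters.

A continuous map $z\colon X\to Y$ is \emph{$V$-affine} if, for each $v\in V$, the difference
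\[
b(v)=z(vx)-v\,z(x)
\]
does not depend on $x$. In that case $b\colon V\to Y$ is a cocycle. Since $c_x$ fixes $x$, we have
\begin{equation}\label{eq:fixed}
(1-c_x^e)\,z(x)=b(c_x^e).
\end{equation}
Constant maps are $V$-affine, and a $V$-affine map remains affine when $V$ is made smaller.

\begin{lemma}\label{lem:torsion}
Let $Y$ be a triangular module for $V$, and let $\delta=\delta(Y)$.
\begin{enumerate}[(i)]
\item Some power of $\delta$ annihilates $H^2(V;Y)$.
\item If $\delta\neq0$, then for every cocycle $b\colon V\to Y$ there is a $V$-affine map $z\colon X\to Y$ such that $(1-c_x^e)z(x)=\delta\,b(c_x^e)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'$ be the $H$-module coinduced from $Y$, so that $H^2(V;Y)=H^2(H;Y')$. For $d\in D$, the determinant of $1-d^e$ on $Y'$ divides $\delta$. If $A$ is an abelian subgroup of $H$ containing $d$, then $1-d^e$ is an $A$-endomorphism of $Y'$ that induces zero on $H^*(A;Y')$. Its adjugate is also an $A$-endomorphism, so $\delta$ annihilates $H^*(A;Y')$.

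The amalgams defining $H$ are proper by \eqref{eq:split}. The Mayer--Vietoris sequence \cite[Section 9.2]{RZ10} therefore gives exact sequences
\[
H^1(C_i;Y')\to H^2(H_i;Y')\to H^2(H_{i-1};Y')\oplus H^2(C_i\times B_i;Y').
\]
Strictly speaking, that sequence is for discrete coefficients. It shows inductively that the groups involved have finite cohomology with finite coefficients, so we may pass to the inverse limit \cite[Section II.7]{NSW08}. Since $H_0$ is free, $H^2(H_0;Y')=0$, and by induction $\delta^{2i}$ annihilates $H^2(H_i;Y')$. This proves (i).

For (ii), the determinant of $1-c_x^e$ on $Y$ is a locally constant function of $x$ and divides $\delta$. Hence $z(x)=\delta(1-c_x^e)^{-1}b(c_x^e)$ defines a continuous map to $Y$. The point $z(x)$ is the unique fixed point of $c_x^e$ for the action $v*y=vy+\delta b(v)$ of $V$ on $Y$. Since $c_{vx}=vc_xv^{-1}$, uniqueness gives $z(vx)=v*z(x)$.
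\end{proof}

\begin{lemma}\label{lem:separate}
For any distinct $x,y\in X$ there are an open normal subgroup $V$, a generic character $\psi\colon V\to R^\times$, and a $V$-affine map $z\colon X\to R_\psi$ with $z(x)\neq z(y)$.
\end{lemma}

\begin{proof}
Write $x=hC$ and $y=hgC$. Then $g\notin C$, so $[g,c]\neq1$. Choose a surjection $\phi$ from $H$ to a free pro-$p$ group $E$ that kills neither $[g,c]$ nor any element of $D$. The elements $\phi(g)$ and $\phi(c)$ do not commute, so they are a basis of the subgroup they generate. Consequently $u=\phi(c_x)$ and $w=\phi(c_y)$ do not commute either. By Lemma~\ref{lem:free}(i), they are part of a basis of an open subgroup $W_1\leq E$.

Choose an open normal subgroup $W$ of $E$, contained in $W_1$, for which Lemma~\ref{lem:free}(ii) holds for every element of $\phi(D)$. Put $V=\phi^{-1}(W)$ and $R=k[[W^{\ab}]]$, which is a power series ring. The natural character $\psi\colon W\to R^\times$ pulls back to a generic character of $V$. By Lemma~\ref{lem:torsion}(ii), it is enough to find a cocycle $b\colon W\to R_\psi$ for which the identity
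\begin{equation}\label{eq:same}
\bigl(1-\psi(w^e)\bigr)\,b(u^e)=\bigl(1-\psi(u^e)\bigr)\,b(w^e)
\end{equation}
fails.

Suppose that it holds for all cocycles. Let $W_1$ act on $k[[T]]$ by the affine transformations
\[
u\colon f\mapsto(1+T)f,\qquad w\colon f\mapsto(1+T)f-T,
\]
with the remaining basis elements acting trivially. On $W$, the linear part of this action is the composite of $\psi$ with a ring homomorphism $R\to k[[T]]$. Since $W$ is free, a cocycle is determined by its values on a basis, and these can be prescribed freely. So the translation part of the action is a $k[[T]]$-linear combination of images of cocycles $W\to R_\psi$, and it satisfies the corresponding identity \eqref{eq:same}. This says that $u^e$ and $w^e$ have the same fixed point. But their unique fixed points are $0$ and $1$.
\end{proof}

We now fix one family of covers. Map $H$ onto a free pro-$p$ group without killing any element of $D$, and choose $W$ as in Lemma~\ref{lem:free}(ii) for the images of these elements. The conjugates considered there have finitely many images in the free $\Zp$-module $W^{\ab}$, all non-zero, so some linear functional vanishes on none of them. Pulling back, we obtain an open normal subgroup $V_0\leq H$, of index $e_0$, and a homomorphism $\alpha\colon V_0\to\Zp$ for which the character
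\[
\chi\colon V_0\to k[[T]]^\times,\qquad \chi(v)=(1+T)^{\alpha(v)},
\]
is generic.

Let $M\subset k[[X]]$ be the module of measures of total mass zero. For $V\leq V_0$, let $A_V$ be the module of coinvariants of $M$ under $V\cap\ker\alpha$. In topological language, $A_V$ is the first homology modulo $p$ of the cover corresponding to $V\cap\ker\alpha$, relative to the preimage of the curve $c$. It is finitely generated over $k[[\alpha(V)]]$, a power series ring in one variable, so it is the direct sum of a free module and a finite one. The second assertion below explains the title of this subsection, and the first is the form in which we will use it.

\begin{proposition}\label{prop:free}
As $V$ ranges over the open normal subgroups of $H$ contained in $V_0$, the coefficients of the $V$-affine maps $X\to k[[T]]_\chi$ span $\mathcal C(X)$. In particular, $M$ embeds in $\prod_V A_V/\mathrm{torsion}$.
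\end{proposition}

\begin{proof}
Integration of a $V$-affine map $X\to k[[T]]_\chi$ is a $V$-homomorphism on $M$, and it factors through $A_V/\mathrm{torsion}$. So the second assertion follows from the first.

Let $\mu$ be a measure that annihilates all the coefficients in the statement. We must show that $\mu=0$. Since constant maps are affine, $\mu$ annihilates the constants. By Lemma~\ref{lem:separate}, the coefficients of the affine maps to modules $R_\psi$, with $\psi$ an arbitrary generic character, generate $\mathcal C(X)$ as an algebra. It therefore suffices to show that $\mu$ annihilates every product of such coefficients.

Let $z_i\colon X\to(R_i)_{\psi_i}$, for $1\leq i\leq m$, be affine maps with $\psi_i$ generic and with cocycles $b_i$. We may assume that they are all $V$-affine for the same $V\leq V_0$, and that the rings $R_i$ have disjoint sets of variables. Let $R$ be the power series ring in all of these variables. The coefficients of $z_1\cdots z_m\colon X\to R$ are exactly the products of one coefficient from each $z_i$, so we have to prove that
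\begin{equation}\label{eq:goal}
\int z_1\cdots z_m\,d\mu=0.
\end{equation}

Take the tensor product over $R$ of the representations
$\left(\begin{smallmatrix}\psi_i&b_i\\0&1\end{smallmatrix}\right)$ of $V$. The map $x\mapsto\bigotimes_i\binom{z_i(x)}{1}$ is $V$-equivariant, and its coordinates are the products $\prod_{i\in J}z_i(x)$ for $J\subset\{1,\dots,m\}$. The coordinate indexed by $J=\varnothing$ is $V$-invariant; let $Y$ be the submodule on which it vanishes. Then $Y$ is triangular, with diagonal characters $\prod_{i\in J}\psi_i$ for $J\neq\varnothing$. These are generic, so $\delta=\delta(Y)\neq0$. Moreover,
\[
z=\Bigl(\prod_{i\in J}z_i\Bigr)_{J\neq\varnothing}\colon X\to Y
\]
is $V$-affine. Let $b$ be its cocycle.

We deform $z$ in the direction of $\chi$. Let $T$ be a new variable, and let $\widetilde Y$ be the $R[[T]]$-module $Y[[T]]$ with the action of $V$ multiplied by $\chi$. It is triangular, $\delta(\widetilde Y)\equiv\delta\pmod T$, and there is an exact sequence
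\[
0\to\widetilde Y\xrightarrow{\ T\ }\widetilde Y\to Y\to0.
\]
The connecting map $H^1(V;Y)\to H^2(V;\widetilde Y)$ is $R[[T]]$-linear. By Lemma~\ref{lem:torsion}(i), it kills the class of $\delta^jb$ for some $j$. Since coboundaries lift, $\delta^jb$ lifts to a cocycle $\tilde b\colon V\to\widetilde Y$. Lemma~\ref{lem:torsion}(ii) gives a $V$-affine map $\tilde z\colon X\to\widetilde Y$ with
\[
(1-c_x^e)\,\tilde z(x)=\delta(\widetilde Y)\,\tilde b(c_x^e).
\]
Reduce modulo $T$ and compare with \eqref{eq:fixed}. As $1-c_x^e$ is injective on $Y$, we find that $\tilde z\equiv\delta^{j+1}z\pmod T$.

Let $\mathfrak a$ be an open ideal of $R$. Some open normal subgroup $V'$ of $H$, contained in $V$, acts trivially on the finite module $Y/\mathfrak aY$. As a $V'$-module, $\widetilde Y/\mathfrak a\widetilde Y$ is then a finite direct sum of copies of $k[[T]]_\chi$, and the components of $\tilde z$ modulo $\mathfrak a$ are $V'$-affine. By the assumption on $\mu$, the integral $\int\tilde z\,d\mu$ vanishes modulo $\mathfrak a$. Since $\mathfrak a$ is arbitrary, it vanishes. Setting $T=0$ gives $\delta^{j+1}\int z\,d\mu=0$. The $R$-module $Y$ is torsion-free, so $\int z\,d\mu=0$, and \eqref{eq:goal} is one coordinate of this equation.
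\end{proof}

\subsection{Big powers detect every element}\label{sec:big}

We keep the notation of Subsection~\ref{sec:module}.

\begin{proposition}\label{prop:big}
Let $H$ be a fully residually free tower, and let $C=\langle c\rangle\leq H$ be equal to its own centralizer. For a power $Q$ of $p$, let
\[
r_Q\colon H\amalg_C(C\times\langle s\rangle)\to H,\qquad \langle s\rangle\cong\Zp,
\]
be the retraction with $r_Q(s)=c^Q$. If $g\neq1$, then $r_Q(g)\neq1$ for all sufficiently large $Q$.
\end{proposition}

\begin{proof}
Identify the amalgam with $F(X)\rtimes H$, so that $r_Q(s_x)=c_x^Q$. Any open normal subgroup of $H$ contains $r_Q(F(X))$ for all large $Q$. This proves the proposition when $g$ has non-trivial image in $H$, so assume that $g\in F(X)$.

The function $a(x)=\alpha(c_x^{e_0})$ is locally constant, and it is nowhere zero because $\chi$ is generic. Let $g'$ be the image of $g$ under $s_x\mapsto s_x^{a(x)}$. By Lemma~\ref{lem:product}(i), $g'\neq1$. Let $\mu\in k[[X^n]]$, with $n\geq1$, be the first non-zero component of $g'-1$ in \eqref{eq:magnus}. We will find a function that detects $\mu$, and then realize it as a matrix entry.

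\medskip
\noindent\emph{Step 1: a function that detects $\mu$.}
Choose a finite quotient $\bar X$ of $X$ such that the image $\bar\mu$ of $\mu$ is non-zero. Thus $\bar\mu$ is a linear combination of words of length $n$ in the alphabet $\bar X$. Say that a word $x_1\cdots x_n$ has a \emph{break} at $i$ if $x_i\neq x_{i+1}$. Among the words occurring in $\bar\mu$, choose one with the largest number of breaks, and write it as
\[
w=y_1^{n_1}\cdots y_m^{n_m},\qquad n_l\geq1,\quad y_l\neq y_{l+1}.
\]
Its breaks are at $i_l=n_1+\dots+n_{l-1}$ for $2\leq l\leq m$. For functions $f_1,\dots,f_m$ on $X$, put
\begin{equation}\label{eq:omega}
\Omega(f_1,\dots,f_m)=\int f_1(x_1)\prod_{l=2}^m\bigl(f_l(x_{i_l+1})-f_l(x_{i_l})\bigr)\,d\mu(x_1,\dots,x_n).
\end{equation}

First let $f_l$ be the indicator function of the fiber over $y_l$. Suppose that the integrand is non-zero on a word $w'$ occurring in $\bar\mu$. Then $w'$ has a break at each $i_l$, and by maximality it has no others. So $w'=(y'_1)^{n_1}\cdots(y'_m)^{n_m}$. The first factor of the integrand forces $y'_1=y_1$. If $y'_{l-1}=y_{l-1}$, then $f_l(y'_{l-1})=0$, and the $l$th factor forces $y'_l=y_l$. Hence $w'=w$, and $\Omega(f_1,\dots,f_m)$ is the coefficient of $w$ in $\bar\mu$, which is non-zero.

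The expression $\Omega$ is multilinear. By Proposition~\ref{prop:free}, it is therefore non-zero on some tuple in which each $f_l$ is a coefficient of an affine map $z_l\colon X\to k[[T]]_\chi$. We may use the same subgroup $V\leq V_0$ for all $l$. Rename the variable in $z_l$ as $T_l$, put $\chi_l=(1+T_l)^\alpha$, and let $b_l$ be the cocycle of $z_l$. With $R=k[[T_1,\dots,T_m]]$, we then have
\begin{equation}\label{eq:nonzero}
0\neq\Omega(z_1,\dots,z_m)\in R,
\end{equation}
because $\Omega(f_1,\dots,f_m)$ is one of the coefficients of this series.

\medskip
\noindent\emph{Step 2: a triangular representation of $V$.}
Put $\psi_0=1$ and $\psi_l=(\chi_1\cdots\chi_l)^{-1}$, and index rows and columns by $0,\dots,m$. We claim that there are a non-zero $\varepsilon\in R$ and an upper triangular representation $\rho\colon V\to\mathrm{GL}_{m+1}(R)$ with
\begin{equation}\label{eq:rho}
\rho_{ll}=\psi_l,\qquad \rho_{l-1,l}=\varepsilon\,b_l\,\psi_l.
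\end{equation}
By \emph{rescaling} by a non-zero $\eta\in R$ we mean multiplying each entry $\rho_{jl}$ by $\eta^{l-j}$. This is compatible with matrix multiplication, and it replaces $\varepsilon$ by $\eta\varepsilon$.

Since the $b_l$ are cocycles, \eqref{eq:rho} with $\varepsilon=1$ defines a homomorphism modulo the entries with $l-j\geq2$. Suppose that $\rho$ is defined modulo the entries with $l-j\geq t$, where $t\geq2$. The obstruction to defining an entry with $l-j=t$ is the class of the $2$-cocycle
\[
(v,v')\mapsto\psi_l(vv')^{-1}\sum_{j<i<l}\rho_{ji}(v)\rho_{il}(v')
\]
in $H^2(V;R_{\psi_j/\psi_l})$. The character $\psi_j/\psi_l=\chi_{j+1}\cdots\chi_l$ is generic. By Lemma~\ref{lem:torsion}(i), some non-zero $\eta\in R$ annihilates all of these finitely many cohomology groups. Rescaling by $\eta$ multiplies the obstructions by $\eta^t$ and so removes them. The claim follows by induction on $t$.

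For each $x$, the diagonal entries of $\rho(c_x^e)$ are distinct, again by genericity. So there is a unique unipotent upper triangular matrix $U(x)$ over the fraction field of $R$ such that
\begin{equation}\label{eq:diag}
\rho(c_x^e)=U(x)\,\diag\bigl(\psi_0(c_x^e),\dots,\psi_m(c_x^e)\bigr)\,U(x)^{-1}.
\end{equation}
The entries of $U(x)$ are polynomials in the entries of $\rho(c_x^e)$, divided by products of differences of diagonal entries. These denominators are locally constant in $x$, so there are finitely many of them. Rescaling $\rho$ rescales $U(x)$ in the same way. After one more rescaling we may therefore assume that $U(x)$ has entries in $R$ and depends continuously on $x$. By \eqref{eq:fixed}, the vector $\binom{\varepsilon z_l(x)}{1}$ is fixed by the value at $c_x^e$ of $\left(\begin{smallmatrix}\chi_l&\varepsilon b_l\\0&1\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:U}
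U(x)_{l-1,l}=\varepsilon\,z_l(x).
\end{equation}

\medskip
\noindent\emph{Step 3: independent eigenvalues.}
Take new variables $S_1,\dots,S_m$, and define $\sigma_1,\dots,\sigma_m$ by
\[
1+\sigma_l=\prod_{i\leq l}(1+S_i)^{-1}.
\]
This is an invertible change of variables, so $R[[S_1,\dots,S_m]]=R[[\sigma_1,\dots,\sigma_m]]$. Let $E_{jl}$ be the matrix units, and put $P_l(x)=U(x)E_{ll}U(x)^{-1}$. The matrices congruent to $1$ modulo $(\sigma_1,\dots,\sigma_m)$ form a pro-$p$ group. So there is a homomorphism $\Theta\colon F(X)\to\mathrm{GL}_{m+1}(R[[S_1,\dots,S_m]])$ with
\[
\Theta(s_x)=U(x)\,\diag(1,1+\sigma_1,\dots,1+\sigma_m)\,U(x)^{-1}=1+\sum_{l=1}^m\sigma_lP_l(x).
\]
We show that $\Theta(g')\neq1$. By \eqref{eq:magnus}, the part of $\Theta(g')-1$ of degree $n$ in the variables $\sigma_l$ is
\begin{equation}\label{eq:lead}
\int\Bigl(\sum_l\sigma_lP_l(x_1)\Bigr)\cdots\Bigl(\sum_l\sigma_lP_l(x_n)\Bigr)\,d\mu.
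\end{equation}
We have
\[
P_j(x)P_l(y)=\bigl(U(x)^{-1}U(y)\bigr)_{jl}\;U(x)E_{jl}U(y)^{-1}.
\]
The scalar factor is $0$ if $l<j$ and is $1$ if $l=j$. If $l=j+1$, it is $\varepsilon(z_l(y)-z_l(x))$, by \eqref{eq:U}. Thus only non-decreasing sequences of indices contribute to \eqref{eq:lead}. Exactly one such sequence gives the monomial $\sigma_1^{n_1}\cdots\sigma_m^{n_m}$, and the coefficient of this monomial is
\[
\int\prod_{l=2}^m\varepsilon\bigl(z_l(x_{i_l+1})-z_l(x_{i_l})\bigr)\cdot U(x_1)E_{1m}U(x_n)^{-1}\,d\mu.
\]
The $(0,m)$ entry of $U(x_1)E_{1m}U(x_n)^{-1}$ is $\varepsilon z_1(x_1)$. So the $(0,m)$ entry of the coefficient is $\varepsilon^m\Omega(z_1,\dots,z_m)$, which is non-zero by \eqref{eq:nonzero}. Hence $\Theta(g')\neq1$.

\medskip
\noindent\emph{Step 4: specialization.}
Let $Q=e_0q$, where $q$ is a power of $p$ large enough that $e$ divides $Q$. Then $r_Q(F(X))\leq V$, and
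\[
\psi_l(c_x^Q)=\prod_{i\leq l}(1+T_i)^{-q\,a(x)}=\prod_{i\leq l}(1+T_i^q)^{-a(x)}.
\]
Raising \eqref{eq:diag} to the power $Q/e$, we see that $\rho(r_Q(s_x))$ is obtained from $\Theta(s_x^{a(x)})$ by the substitution $S_i\mapsto T_i^q$. The elements $s_x$ generate $F(X)$ and all the maps are continuous homomorphisms. Therefore $\rho(r_Q(g))$ is obtained from $\Theta(g')$ by the same substitution.

Neither $\rho$ nor $\Theta(g')$ depends on $q$. Applying Lemma~\ref{lem:frob} to a non-zero entry of $\Theta(g')-1$, we conclude that $\rho(r_Q(g))\neq1$, and so $r_Q(g)\neq1$, for all sufficiently large $Q$.
\end{proof}

\end{document}
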